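\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{H^s(\R^N)}
\newcommand{\Hr}{H^s_{\mathrm{rad}}(\R^N)}
\newcommand{\Sm}{\mathcal{S}_m^{\mathrm{rad}}}
\newcommand{\Dm}{\mathcal{D}_m^{\mathrm{rad}}}
\newcommand{\Prad}{\mathcal{P}^{\mathrm{rad}}}

\title{A direct minimization for normalized solutions:\\ a short proof for fractional sublinear equations}
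\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gallo and Schino on solutions of
$$(-\Delta)^s u+\mu u=g(u)\quad\text{in }\R^N,\qquad \intRN u^2\dx=m,$$
where $N\ge2$, $s\in(0,1)$, and $g$ is continuous, $L^2$-subcritical, and possibly strongly sublinear at the origin. The original argument regularizes $g$, solves the regularized equation at fixed frequency, minimizes over a Poho\v{z}aev set, and then removes the regularization. We need none of these steps. The energy itself has a minimum on the radial $L^2$-ball, by Fatou's lemma. One tangent-line inequality then shows that the minimizer has mass $m$, solves the equation, and is a Poho\v{z}aev minimum, and it gives the Legendre formula. All the conclusions of the theorem are recovered, with the same mass threshold. The Nehari identity turns out to hold for every weak solution.
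\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper deals with the prescribed-mass problem
\begin{equation}\label{e-main}
(-\Delta)^s u+\mu u=g(u)\quad\text{in }\R^N,\qquad \intRN u^2\dx=m,
\end{equation}
in the unknowns $(\mu,u)\in\R\times\Hs$, where $N\ge2$, $s\in(0,1)$, and $m>0$. Typical nonlinearities are $g(t)=t\log(t^2)$ and $g(t)=|t|^{p-1}t-|t|^{r-1}t$ with $0<r<1<p<1+\frac{4s}{N}$. Write $G(t):=\int_0^tg$ and $[u]:=|(-\Delta)^{s/2}u|_2$, where $|\cdot|_p$ is the norm of $L^p(\R^N)$. In both examples $g(t)/t\to-\infty$ as $t\to0$, and the energy
$$K(u):=\frac12[u]^2-\intRN G(u)\dx$$
takes the value $+\infty$ on part of $\Hs$. The usual Lagrange multiplier rule is therefore not available.

\subsection{Earlier work}

For $s=1$ and the logarithmic nonlinearity, Cazenave \cite{Caz83} worked in a smaller space on which the energy is smooth. For general sublinear terms, Mederski \cite{Med21} introduced a regularization of $g$ near the origin, which Mederski and Schino \cite{MeSc24} used to find normalized solutions of large mass. Zhang and Zhang \cite{ZhZh} minimized the energy directly, assuming that $g(t)/t$ is strictly increasing for $t>0$. Minimization on the $L^2$-ball in place of the sphere is due to Bieganowski and Mederski \cite{BiMe21} and, in the $L^2$-subcritical case, to Schino \cite{Sch22}. The relation between least energy and least action is studied in \cite{HiTa19,JeLu22,DST23}.

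For $s\in(0,1)$ and $g$ superlinear at the origin, Cingolani, Gallo, and Tanaka \cite{CGT21} solved \eqref{e-main} through the Lagrangian formulation of \cite{HiTa19}. Fine results on the pure logarithm, including uniqueness of the positive ground state, have recently appeared in \cite{APZ26}. General sublinear terms were treated by Gallo and Schino \cite{GaSc25}. Our aim is to simplify the proof of their main theorem, of which we know no other proof.

\subsection{Existence results}

Let $2^*_s:=\frac{2N}{N-2s}$ and $q:=2+\frac{4s}{N}\in(2,2^*_s)$. The assumptions are those of \cite{GaSc25}:
\begin{itemize}
\item[(g0)] $g\in\mathcal C(\R)$ and $g(0)=0$;
\item[(g1)] $\limsup_{t\to0}g(t)/t\le0$;
\item[(g2)] $\limsup_{|t|\to\infty}|g(t)|/|t|^{2^*_s-1}<+\infty$;
\item[(g3)] $\limsup_{|t|\to\infty}g(t)t/|t|^{q}\le0$;
\item[(g4)] $G(t_0)>0$ for some $t_0\neq0$.
\end{itemize}
The Lagrangian and the Poho\v{z}aev functional are
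$$I^m(\mu,u):=K(u)+\frac\mu2\big(|u|_2^2-m\big),\qquad
P(\mu,u):=[u]^2+2^*_s\Big(\frac\mu2|u|_2^2-\intRN G(u)\dx\Big),$$
and $P(\mu,u)=0$ is the \emph{Poho\v{z}aev identity}. In the space $\Hr$ of radial functions, consider
\begin{gather*}
\Sm:=\{u\in\Hr\mid |u|_2^2=m\},\qquad \Dm:=\{u\in\Hr\mid |u|_2^2\le m\},\\
\Prad:=\{(\mu,u)\in\R\times\Hr\mid u\ne0,\ P(\mu,u)=0\},
\end{gather*}
with the corresponding levels
$$\kappa^m:=\inf_{\Sm}K,\qquad \ell^m:=\inf_{\Dm}K,\qquad d^m:=\inf_{\Prad}I^m.$$
The least action at frequency $\mu$ is
$$a(\mu):=\inf\Big\{K(u)+\frac\mu2|u|_2^2\;\Big|\;(\mu,u)\in\Prad\Big\},$$
where $\inf\emptyset=+\infty$. Finally, set
$$\overline\mu_0:=\sup_{t\ne0}\frac{2G(t)}{t^2},\qquad m_0:=\inf\big\{|v|_2^2\mid v\in\Hr,\ K(v)<0\big\}.$$

The following is \cite[Theorem 1.1]{GaSc25}. Solutions are meant in the same sense as there, see Definition \ref{d-sol}.

\begin{Theorem}[Large masses]\label{t-main}
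Assume \textup{(g0)--(g4)}. Then $m_0<+\infty$, and for each $m>m_0$ there is a pair $(\mu_0,u_0)\in(0,+\infty)\times\Sm$ such that:
\begin{itemize}
\item[(i)] $(\mu_0,u_0)$ solves \eqref{e-main} and satisfies the Nehari identity
$$[u_0]^2+\mu_0|u_0|_2^2=\intRN g(u_0)u_0\dx;$$
\item[(ii)] $K(u_0)=\kappa^m=\ell^m<0$, and
\begin{equation}\label{e-legendre}
\kappa^m=\inf_{-\infty<\mu<\overline\mu_0}\Big(a(\mu)-\frac\mu2m\Big)=a(\mu_0)-\frac{\mu_0}2m;
\end{equation}
\item[(iii)] $(\mu_0,u_0)\in\Prad$ and $I^m(\mu_0,u_0)=d^m=\kappa^m$.
\end{itemize}
Moreover, $m_0=\inf_{0<\mu<\overline\mu_0}2a(\mu)/\mu$, which is the threshold used in \cite{GaSc25}.
\end{Theorem}

A few more lines give the second existence result of that paper, \cite[Theorem 1.3]{GaSc25}, and (g4) is not needed for it.

\begin{Theorem}[All masses]\label{t-all}
Assume \textup{(g0)--(g3)} and $\lim_{t\to0}g(t)/t=-\infty$. Then for each $m>0$ there is a pair $(\mu_0,u_0)\in\R\times\Sm$ with $K(u_0)=\kappa^m$ for which \textup{(i)}, \eqref{e-legendre}, and \textup{(iii)} hold. If $\kappa^m\le0$, then $\mu_0>0$.
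\end{Theorem}

\subsection{Qualitative results and method}

The proofs rest on the following inequality.

\begin{Proposition}[Tangent-line inequality]\label{p-key}
Assume \textup{(g0)--(g2)} and let $m>0$. For every $\mu\in\R$ and every $v\in\Hr\setminus\{0\}$ with $K(v)<+\infty$,
\begin{equation}\label{e-key}
\kappa^m\le I^m(\mu,v)+\frac1{2^*_s}\Big(\frac{m}{|v|_2^2}-1\Big)P(\mu,v).
\end{equation}
\end{Proposition}

The last term vanishes on $\Prad$, which gives the relations among the levels. At a pair satisfying both the mass constraint and the Poho\v{z}aev identity, it vanishes to second order. Since \eqref{e-key} involves no constraint, it can then take the place of the Lagrange multiplier rule.

The multiplier is read off from the Poho\v{z}aev identity. Indeed, $\frac12-\frac1{2^*_s}=\frac sN$, so
\begin{equation}\label{e-PK}
\frac1{2^*_s}P(\mu,u)=K(u)+\frac\mu2|u|_2^2-\frac sN[u]^2.
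\end{equation}
Hence, if $u\ne0$ and $K(u)<+\infty$, the equation $P(\mu,u)=0$ has the single root
\begin{equation}\label{e-mu}
\mu_u:=\frac2{|u|_2^2}\Big(\frac sN[u]^2-K(u)\Big),\qquad\text{and $\mu_u>0$ whenever $K(u)\le0$.}
\end{equation}

\begin{Proposition}[Properties of $L^2$-minima]\label{p-min}
Assume \textup{(g0)--(g2)}, and let $u_0\in\Sm$ satisfy $K(u_0)=\kappa^m$. Then, with $\mu_0:=\mu_{u_0}$, the pair $(\mu_0,u_0)$ solves \eqref{e-main} and satisfies \eqref{e-legendre} and \textup{(iii)}.
\end{Proposition}

The next statement removes the integrability hypothesis from \cite[Proposition 4.3]{GaSc25}. In that paper, the hypothesis is checked by means of the regularized problems.

\begin{Proposition}[Nehari identity for all solutions]\label{p-nehari}
Assume \textup{(g0)--(g2)}. If $(\mu,u)$ solves \eqref{e-main}, then $g(u)u\in L^1(\R^N)$ and $[u]^2+\mu|u|_2^2=\intRN g(u)u\dx$.
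\end{Proposition}

\begin{Remark}[Comparison with the original proof]
In \cite{GaSc25}, $g$ is first replaced with functions $g_\eps$ that are superlinear at the origin. The proof then requires:
\begin{itemize}
\item least action solutions at every admissible frequency (Theorem 3.7 there);
\item the asymptotics of their levels, partly imported from \cite{CGT21} (Lemma 5.6);
\item the convergence of a specially chosen minimizing sequence on the Poho\v{z}aev set (Theorem 5.2);
\item estimates uniform in $\eps$ and the limit $\eps\to0$ (Section 6).
\end{itemize}
Here all of this is replaced with one application of the direct method, Proposition \ref{p-exist}. The subadditivity argument of \cite{MeSc24}, which uses the locality of $-\Delta$, is not needed either, because Theorem \ref{t-main} concerns radial functions. We quote only the three standard facts on $\Hs$ listed in Section \ref{s-prelim}.
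\end{Remark}

\begin{Remark}[Origin of the ingredients]
Several ingredients are already present in \cite{GaSc25}. The case $P(\mu,v)=0$ of \eqref{e-key} occurs in the proof of Proposition 1.5 there; see \cite{JeLu22} for a related use of dilations. Variations in $H^s\cap L^1$, followed by a dilation that restores the mass, are used in Lemma 2.3 and Proposition 4.2. Lower semicontinuity on the ball is applied to the approximate solutions in Proposition 6.4, and the shift $g(t)+\omega t$ comes from Theorem 7.2. What we add is that the approximation can be dropped, that the single inequality \eqref{e-key} does the work of several separate arguments, and Proposition \ref{p-nehari}.

The remaining tools are classical. The combination of radial compactness with Fatou's lemma goes back to \cite{Str77,BeLi83}, and the test function in Section \ref{s-exist} is that of \cite{BeLi83}. Minimizing a nonsmooth functional directly, and then varying it only in suitable directions, is in the spirit of \cite{BrLi84}. The averaging over rotations is from \cite{Pal79}, and the truncation in the proof of Proposition \ref{p-nehari} is a simple instance of the idea of \cite{BrBr79}.
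\end{Remark}

\paragraph{Outline of the paper.}
Section \ref{s-prelim} collects the standard facts. Propositions \ref{p-key}--\ref{p-nehari} are proved in Section \ref{s-general}, Theorem \ref{t-main} in Section \ref{s-exist}, and Theorem \ref{t-all} in Section \ref{s-all}.

\paragraph{Notations.}
We write $\langle u,v\rangle:=\intRN(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\dx$ and $f^\pm:=\max\{\pm f,0\}$. The Banach space $X:=\Hs\cap L^1(\R^N)$ carries the sum of the two norms, and $B_R$ is the ball of radius $R$ centred at the origin.

\section{Preliminaries}\label{s-prelim}

We use the following facts on $\Hs=\{u\in L^2(\R^N)\mid[u]<\infty\}$, valid for $N\ge2$ and $s\in(0,1)$.
\begin{itemize}
\item[(H1)] There is $c_{N,s}>0$ such that $[u]^2=c_{N,s}\iint_{\R^{2N}}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\dx\,\mathrm dy$ for all $u\in L^2(\R^N)$; see \cite[Propositions 3.4 and 3.6]{DPV12}.
\item[(H2)] There is $S>0$ such that $|u|_{2^*_s}^2\le S[u]^2$ for all $u\in\Hs$; see \cite[Theorem 6.5]{DPV12}.
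\item[(H3)] $\Hr$ embeds compactly into $L^p(\R^N)$ for $2<p<2^*_s$; see \cite{Lio82}.
\end{itemize}
For $\tau>0$ let $v_\tau(x):=v(\tau^{-1/N}x)$. A change of variables gives
\begin{equation}\label{e-dil}
|v_\tau|_2^2=\tau|v|_2^2,\qquad K(v_\tau)=\frac{\tau^{2/2^*_s}}2[v]^2-\tau\intRN G(v)\dx.
\end{equation}

Under (g0)--(g2), there is $C>0$ such that, for all $t\in\R$,
\begin{equation}\label{e-growth}
|g(t)|\le C\big(1+|t|^{2^*_s-1}\big),\qquad \max\{g(t)t,\,G(t)\}\le C\big(t^2+|t|^{2^*_s}\big);
\end{equation}
the bound on $G$ follows from the one on $g(t)t$ by integration. Thus $G(u)^+$ and $(g(u)u)^+$ are integrable for every $u\in\Hs$. In particular, $K$ takes values in $\R\cup\{+\infty\}$, and $K(u)$ is finite exactly when $G(u)\in L^1(\R^N)$. This is the case if $u$ is bounded with compact support, so $\kappa^m<+\infty$. Moreover, by H\"older's inequality,
\begin{equation}\label{e-cont}
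\intRN|g(u)\varphi|\dx\le C\big(|\varphi|_1+|u|_{2^*_s}^{2^*_s-1}|\varphi|_{2^*_s}\big)\qquad\text{for }u\in\Hs,\ \varphi\in X.
\end{equation}

\begin{Definition}\label{d-sol}
A pair $(\mu,u)\in\R\times\Hs$ \emph{solves} \eqref{e-main} if $|u|_2^2=m$ and
$$\langle u,\varphi\rangle+\mu\intRN u\varphi\dx=\intRN g(u)\varphi\dx\qquad\text{for all }\varphi\in X.$$
\end{Definition}

\section{General properties of minima and solutions}\label{s-general}

In this section we assume only (g0)--(g2).

\subsection{The tangent-line inequality and the infima}

\begin{proof}[Proof of Proposition \ref{p-key}]
By \eqref{e-dil}, the function
$$h(\tau):=I^m(\mu,v_\tau)=\frac{\tau^{2/2^*_s}}2[v]^2+\tau\Big(\frac\mu2|v|_2^2-\intRN G(v)\dx\Big)-\frac\mu2m$$
is concave on $(0,+\infty)$, with $h(1)=I^m(\mu,v)$ and $h'(1)=P(\mu,v)/2^*_s$. For $\tau=m/|v|_2^2$ we have $v_\tau\in\Sm$, hence
\[
\kappa^m\le K(v_\tau)=h(\tau)\le h(1)+(\tau-1)h'(1).\qedhere
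\]
\end{proof}

If $(\mu,v)\in\Prad$, then $K(v)$ is finite and \eqref{e-key} reads $\kappa^m\le I^m(\mu,v)$. Also $\mu<\overline\mu_0$, since otherwise $G(t)\le\frac\mu2t^2$ for all $t$, and so $P(\mu,v)\ge[v]^2>0$. Taking the infimum of $I^m$ over $\Prad$, first in $v$ and then in $\mu$, we get
\begin{equation}\label{e-levels}
\kappa^m\le d^m=\inf_{-\infty<\mu<\overline\mu_0}\Big(a(\mu)-\frac\mu2m\Big)\qquad\text{for every }m>0.
\end{equation}

\subsection{\texorpdfstring{$L^2$}{L2}-minima are Poho\v{z}aev minima and solutions}

\begin{proof}[Proof of Proposition \ref{p-min}]
\textbf{Step 1.} \emph{The levels.}
Since $K(u_0)=\kappa^m<+\infty$, the number $\mu_0$ is well defined and $(\mu_0,u_0)\in\Prad$. In particular, $\mu_0<\overline\mu_0$. By \eqref{e-levels} and the definition of $a(\mu_0)$,
$$\kappa^m\le d^m\le a(\mu_0)-\frac{\mu_0}2m\le I^m(\mu_0,u_0)=K(u_0)=\kappa^m.$$
This proves \eqref{e-legendre} and (iii).

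\smallskip
\textbf{Step 2.} \emph{Radial test functions.}
We have to show that
$$L(\varphi):=\langle u_0,\varphi\rangle+\mu_0\intRN u_0\varphi\dx-\intRN g(u_0)\varphi\dx$$
vanishes on $X$. Let first $\varphi\in X$ be radial. For $0<|\eps|\le1$, the mean value theorem and \eqref{e-growth} give
$$\frac{|G(u_0+\eps\varphi)-G(u_0)|}{|\eps|}\le C\big(1+(|u_0|+|\varphi|)^{2^*_s-1}\big)|\varphi|\in L^1(\R^N).$$
So $\intRN G(u_0+\eps\varphi)\dx$ is finite and, by dominated convergence, has derivative $\intRN g(u_0)\varphi\dx$ at $\eps=0$. For small $|\eps|$ set
$$F(\eps):=I^m(\mu_0,u_0+\eps\varphi)+\frac1{2^*_s}\Big(\frac m{|u_0+\eps\varphi|_2^2}-1\Big)P(\mu_0,u_0+\eps\varphi).$$
By \eqref{e-key}, $F(\eps)\ge\kappa^m=F(0)$. Both factors of the last term vanish and are differentiable at $\eps=0$, so their product has zero derivative there. Therefore $0=F'(0)=L(\varphi)$.

\smallskip
\textbf{Step 3.} \emph{Arbitrary test functions.}
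Let $\varphi\in X$. The map $A\mapsto\varphi\circ A$ is continuous from $O(N)$ to $X$. Its average $\overline\varphi:=\int_{O(N)}\varphi\circ A\,\mathrm dA$ with respect to the Haar probability measure is thus a radial element of $X$. The functional $L$ is continuous on $X$ by \eqref{e-cont} and (H2), and $L(\varphi\circ A)=L(\varphi)$ because $u_0$ is radial. Hence $L(\varphi)=L(\overline\varphi)=0$.
\end{proof}

\subsection{Nehari identity}

\begin{proof}[Proof of Proposition \ref{p-nehari}]
For $k\ge1$ let $u_k:=\operatorname{sgn}(u)\,(|u|-\frac1k)^+$. This is a $1$-Lipschitz function of $u$, so $[u_k]\le[u]$ by (H1). Since also $|u_k|\le\min\{|u|,ku^2\}$, we have $u_k\in X$. Testing the equation with $u_k$ gives
$$\langle u,u_k\rangle+\mu\intRN uu_k\dx+\intRN\big(g(u)u_k\big)^-\dx=\intRN\big(g(u)u_k\big)^+\dx.$$
The sequence $(u_k)_k$ is bounded in $\Hs$ and tends to $u$ in $L^2(\R^N)$, hence weakly in $\Hs$. Moreover, $(g(u)u_k)^\pm$ increases pointwise to $(g(u)u)^\pm$. By monotone convergence,
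$$[u]^2+\mu|u|_2^2+\intRN\big(g(u)u\big)^-\dx=\intRN\big(g(u)u\big)^+\dx.$$
The right-hand side is finite by \eqref{e-growth}, and both claims follow.
\end{proof}

\section{Direct minimization on the \texorpdfstring{$L^2$}{L2}-ball}\label{s-exist}

\begin{Proposition}\label{p-exist}
Assume \textup{(g0)--(g3)} and $\ell^m<0$. Then there is $u\in\Sm$ with $K(u)=\ell^m=\kappa^m$.
\end{Proposition}

\begin{proof}
By (g1) and (g3), $\limsup_{t\to0}G(t)/t^2\le0$ and $\limsup_{|t|\to\infty}G(t)/|t|^q\le0$. So for every $\delta>0$ there is $C_\delta>0$ such that
\begin{equation}\label{e-delta}
G(t)\le C_\delta t^2+\delta|t|^q\quad\text{and}\quad G(t)\le\delta t^2+C_\delta|t|^q\qquad\text{for all }t\in\R.
\end{equation}

\textbf{Step 1.} \emph{Minimizing sequences are bounded.}
For $v\in\Dm$, H\"older's inequality and (H2) give $|v|_q^q\le|v|_2^{4s/N}|v|_{2^*_s}^2\le Sm^{2s/N}[v]^2$. The first bound in \eqref{e-delta}, with $\delta Sm^{2s/N}=\frac14$, then yields
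$$K(v)\ge\frac14[v]^2-C_\delta m.$$
Hence $\ell^m$ is finite, and a minimizing sequence $(u_n)_n\subset\Dm$ is bounded in $\Hs$. By (H3), along a subsequence, $u_n\to u$ weakly in $\Hr$, strongly in $L^q(\R^N)$, and almost everywhere. In particular, $u\in\Dm$ and $[u]\le\liminf_n[u_n]$.

\smallskip
\textbf{Step 2.} \emph{The limit is a minimizer.}
Let $\delta>0$ be arbitrary. Fatou's lemma, applied to the nonnegative functions $\delta u_n^2+C_\delta|u_n|^q-G(u_n)$, gives
$$\delta|u|_2^2+C_\delta|u|_q^q-\intRN G(u)\dx\le\delta m+C_\delta|u|_q^q-\limsup_n\intRN G(u_n)\dx.$$
Cancelling $C_\delta|u|_q^q$ and letting $\delta\to0$, we find $\limsup_n\intRN G(u_n)\dx\le\intRN G(u)\dx$. Thus $K(u)\le\liminf_nK(u_n)$, that is, $K(u)=\ell^m$.

\smallskip
\textbf{Step 3.} \emph{The minimizer has mass $m$.}
Since $K(u)<0$, we have $u\ne0$ and, by \eqref{e-mu}, $\mu_u>0$. Inequality \eqref{e-key} at $(\mu_u,u)\in\Prad$ gives
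$$K(u)=\ell^m\le\kappa^m\le I^m(\mu_u,u)=K(u)+\frac{\mu_u}2\big(|u|_2^2-m\big)\le K(u).$$
Equality holds throughout, so $|u|_2^2=m$ and $\ell^m=\kappa^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $w(x):=t_0\min\{1,(R+1-|x|)^+\}$, a radial function in $H^1(\R^N)\subset\Hs$. By (g4), for $R$ large,
$$\intRN G(w)\dx\ge G(t_0)\,|B_R|-|B_{R+1}\setminus B_R|\max_{|t|\le|t_0|}|G(t)|>0.$$
Since $2/2^*_s<1$, \eqref{e-dil} shows that $K(w_\tau)<0$ for $\tau$ large. Hence $m_0<+\infty$.

If $m>m_0$, then $\ell^m<0$ by the definition of $m_0$. Proposition \ref{p-exist} provides $u_0\in\Sm$ with $K(u_0)=\kappa^m=\ell^m<0$, and $\mu_0:=\mu_{u_0}$ is positive by \eqref{e-mu}. Propositions \ref{p-min} and \ref{p-nehari} give the rest of (i)--(iii).

It remains to identify $m_0$ with $m_*:=\inf_{0<\mu<\overline\mu_0}2a(\mu)/\mu$, which is nonnegative by \eqref{e-PK}. If $m>m_0$, we have just found $\mu_0\in(0,\overline\mu_0)$ with $a(\mu_0)-\frac{\mu_0}2m<0$, so $m>m_*$. If $m>m_*$, then $\kappa^m<0$ by \eqref{e-levels}, so $m\ge m_0$. Therefore $m_0=m_*$.
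\end{proof}

\section{A further existence result: all masses}\label{s-all}

\begin{proof}[Proof of Theorem \ref{t-all}]
Fix $w\in\Sm\cap\mathcal C_c^\infty(\R^N)$ and $\omega>2K(w)/m$. The function $\widetilde g(t):=g(t)+\omega t$ satisfies (g0), (g2), and (g3). It also satisfies (g1), because $g(t)/t\to-\infty$ as $t\to0$. Its energy is $\widetilde K(u)=K(u)-\frac\omega2|u|_2^2$, and $\widetilde K(w)<0$. By Proposition \ref{p-exist}, $\widetilde K$ has a minimizer $u_0$ on $\Sm$. As $K-\widetilde K$ is constant on $\Sm$, we get $K(u_0)=\kappa^m$. Propositions \ref{p-min} and \ref{p-nehari}, applied to $g$, give (i), \eqref{e-legendre}, and (iii) with $\mu_0:=\mu_{u_0}$. The last assertion follows from \eqref{e-mu}.
\end{proof}

\end{document}
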